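\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}
\usepackage[text={6in,8in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of uniqueness from sparse spectral data]
{A Short Proof of Uniqueness for Inverse Spectral Problems with Sparse Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
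Feizmohammadi and Krupchyk showed that, under geometric conditions on an open
subset of a closed Riemannian manifold, a Schr\"odinger potential is determined
by an incomplete list of eigenvalues and unnormalized eigenfunctions restricted
to that subset. We give a short, direct proof of both of their uniqueness
theorems. The data define a bounded operator intertwining the two Schr\"odinger
operators, and we show that it is the identity. There is no reduction to
Gel'fand's inverse problem, and one formula supplies all missing eigenfunctions.
The argument also removes the connectedness and uniform observability
assumptions on the observation set.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a Laplace or Schr\"odinger operator do not in general
determine the operator \cite{Kac,Milnor}, and much of inverse spectral theory
asks what must be added to them. A natural addition is the restriction of the
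eigenfunctions to an observation set. If these come from passive measurements,
however, their global norms are unknown, and some modes may not be excited at
all. This leads to the following question.
\begin{itemize}
\item[\textbf{(Q)}] \emph{Do eigenvalues and locally observed eigenfunctions
determine a potential when the eigenfunctions are not normalized and part of the
data is lost?}
\end{itemize}
Feizmohammadi and Krupchyk \cite{FK} gave two affirmative answers. Their proofs
restore the missing data and the normalization, and then invoke the solution of
Gel'fand's inverse spectral problem. The purpose of this paper is to prove both
results by a shorter argument, which does not use that solution.

\subsection{Inverse spectral results}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of
dimension $n\geq2$ with distance function $d$, and $O\subset M$ is a nonempty
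open set. For $j=1,2$, let $V_j\in C^\infty(M)$ be real-valued and put
$P_j=-\Delta_g+V_j$. We list the eigenvalues of $P_j$ with multiplicity as
$\mu_1^{(j)}\leq\mu_2^{(j)}\leq\cdots$, and fix linearly independent
eigenfunctions $\psi_k^{(j)}$, $k\in\N$, with
$P_j\psi_k^{(j)}=\mu_k^{(j)}\psi_k^{(j)}$. They need be neither normalized nor
orthogonal.

\begin{definition}
The set $O$ satisfies the \emph{geometric control condition} (GCC) if there is
$t_0>0$ such that every unit-speed geodesic meets $O$ at some time in $(0,t_0)$.
\end{definition}

\begin{definition}
The \emph{antipodal set} $\mathcal A(p)$ of $p\in M$ is the set of points at
which $d(p,\cdot)$ attains its maximum over $M$.
\end{definition}

The geometric hypothesis of the main theorem is the following.
\begin{itemize}
\item[\textbf{(H)}] $O$ satisfies GCC, and $\mathcal A(p)\subset O$ for some
$p\in O$.
\end{itemize}

\begin{theorem}\label{thm_main}
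Assume \textup{\textbf{(H)}}. Suppose that there are $N\in\N$ and positive
integers $b_N<b_{N+1}<\cdots$ such that
\begin{equation}\label{eq_data}
\mu_k^{(1)}=\mu_{b_k}^{(2)}\quad\text{and}\quad
\psi_k^{(1)}|_O=\psi_{b_k}^{(2)}|_O\qquad\text{for all }k\geq N.
\end{equation}
Then $V_1=V_2$ on $M$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.3]{FK}, without the assumptions made there that $O$ is
connected and not dense.
\end{remark}

Geometric control is needed only because it implies the next property; see
Proposition~\ref{prop_obs}.

\begin{definition}
The eigenfunctions of $P=-\Delta_g+V$ are \emph{observable from $O$} if there is
$C>0$ such that $\|\phi\|_{L^2(M)}\leq C\|\phi\|_{L^2(O)}$ for every
eigenfunction $\phi$ of $P$.
\end{definition}

In the second theorem, infinitely many eigenspaces of $P_1$ may be lost.

\begin{definition}\label{def_sparse}
A set $\Omega\subset\R$ is \emph{uniformly discrete} if the distances between
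its distinct points have a positive lower bound. Its \emph{upper uniform
density} is
\[
D^+(\Omega)=\lim_{l\to\infty}\ \sup_{s\in\R}\frac{\#(\Omega\cap(s,s+l))}{l}.
\]
Put $\omega(\lambda)=(\lambda-\mu_1^{(1)}+1)^{1/2}$. A set $F$ of eigenvalues of
$P_1$ is \emph{sparse} if $\Omega_F=\{\pm\omega(\lambda):\lambda\in F\}$ is
uniformly discrete and $D^+(\Omega_F)=0$.
\end{definition}

\begin{theorem}\label{thm_sparse}
Assume that $\mathcal A(p)\subset O$ for some $p\in O$, and that the
eigenfunctions of $P_2$ are observable from $O$. Let $a_1<a_2<\cdots$ and
$b_1<b_2<\cdots$ be positive integers such that
$F=\{\mu_k^{(1)}:k\notin\{a_1,a_2,\dots\}\}$ is sparse and
\begin{equation}\label{eq_data_sparse}
\mu_{a_k}^{(1)}=\mu_{b_k}^{(2)}\quad\text{and}\quad
\psi_{a_k}^{(1)}|_O=\psi_{b_k}^{(2)}|_O\qquad\text{for all }k\in\N.
\end{equation}
Then $V_1=V_2$ on $M$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm_sparse} contains \cite[Theorem~1.16]{FK}. That result requires
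$O$ to be connected with smooth boundary, and the eigenfunctions of both
operators to be observable from every nonempty open subset of $O$. It also
imposes the two conditions of Definition~\ref{def_sparse} on the difference set
$\Omega_F-\Omega_F$, which contains a translate of $\Omega_F$.
\end{remark}

We now describe the proof. Let $T$ send an eigenfunction of $P_1$ to the
eigenfunction of $P_2$ that has the same eigenvalue and agrees with it on $O$,
whenever there is one. Observability makes $T$ bounded, and by Tataru's theorem
$T$ does not change the distance from a point of $O$ to the support of a
function. It follows that $T$ fixes the functions in its domain that are
supported in a neighborhood $\cV$ of $\mathcal A(p)$. We use this fact twice.
First, it extends $T$ to any missing eigenfunction $\phi$, by the formula
$T\phi=T(\phi-f)+f$ for a suitable $f\in C_0^\infty(\cV)$. Second, it shows that
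the adjoint $T^*$ also preserves distances to supports, now from points of
$\cV$. Hence $T$ commutes with multiplication by $d(q,\cdot)$ for every
$q\in\cV$. This forces $T$ to be a multiplication operator, and then the
identity.

\subsection{Previous literature on \textbf{(Q)}}

For orthonormal eigenfunctions, \textbf{(Q)} is a form of Gel'fand's problem.
On manifolds it was solved by the boundary control method of Belishev and
Belishev--Kurylev \cite{Bel,BK}, which rests on the unique continuation theorem
of Tataru \cite{Tataru}; see \cite{KKL}, and \cite{HLOS,SS} for interior data.
Finitely many missing orthonormal eigenfunctions were allowed in
\cite{Isozaki,KK}.

Complete but unnormalized data were treated by Feizmohammadi, Krupchyk and
Uhlmann \cite[Theorem~1.11]{FKU}, who introduced the antipodal condition. The
closest work to ours is \cite{FK}, which contains the only earlier proofs of its
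two theorems that we know of. From \cite{FKU,FK} we take the use of
observability to transfer eigenfunction expansions, and the antipodal argument
of Step~2 below. The idea of combining Paley--Wiener interpolation with finite
speed of propagation is also from \cite{FK}. Steps~3 and~4 replace the rest of
the proofs in \cite{FK}: the case analysis of the missing data, the closed range
estimate for sparse sums of eigenfunctions, the recovery of orthonormality, and
the appeal to Gel'fand's problem. We also need neither Weyl's law nor unique
continuation for distributional waves. No result of \cite{FKU,FK} is assumed.

Operators that intertwine two Laplacians are familiar from transplantation
\cite{Berard} and from \cite{ABE}. Unknown normalization also arises when
sources and receivers are disjoint \cite{LNOY}, and in that setting Ylinen
\cite{Ylinen} uses matching maps between eigenspaces and compactly supported
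mollifiers in time. The fact that distance functions, viewed as multiplication
operators, generate $C(M)$ underlies the algebraic version of the boundary
control method; see Belishev and Demchenko \cite{BD}. The geodesic argument
showing that they separate points is standard in that method \cite{KKL}.

\subsection{Applications to inverse problems with a single passive measurement}

In \cite{FK}, Theorem~\ref{thm_main} is used to show that, generically, one
solution of the heat, Schr\"odinger or wave equation observed on $O$ determines
both the potential and the initial data. The proof below can be substituted in
those applications, and we do not repeat them.

\subsection{Organization of the paper}

Section~\ref{sec_main} proves Theorem~\ref{thm_main}. Section~\ref{sec_sparse}
makes the one change needed for Theorem~\ref{thm_sparse}. The appendix recalls
why GCC implies observability.

\section{Proof of Theorem~\ref{thm_main}}\label{sec_main}

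For $\lambda\in\R$, let $\pi_\lambda^{(j)}$ be the orthogonal projection of
$L^2(M)$ onto $E_\lambda^{(j)}=\ker(P_j-\lambda)$. By elliptic regularity,
$u\in L^2(M)$ is smooth if and only if
$\sum_\lambda|\lambda|^{2k}\|\pi_\lambda^{(j)}u\|_{L^2(M)}^2<\infty$ for every
$k\in\N$.

We use two classical facts about waves. Let $P=-\Delta_g+V$ with
$V\in C^\infty(M)$ real-valued, let $u\in C^\infty(M)$, and let
$w(t,\cdot)=\cos(t\sqrt P)u$ be the smooth solution of $\partial_t^2w+Pw=0$ with
initial data $(u,0)$. We set $d(x,\emptyset)=\infty$.
\begin{itemize}
\item[\textbf{(W1)}] \emph{Finite speed of propagation}
\cite[Chapters~2 and~6]{Taylor}. If $|t|<d(x,\supp u)$, then $w(t,x)=0$.
\item[\textbf{(W2)}] \emph{Tataru's theorem} \cite{Tataru}, in its global form
\cite{KKL}, \cite[Theorem~3.24]{LL}. If $U\subset M$ is open and $w=0$ on
$(-r,r)\times U$, then $u(x)=0$ whenever $d(x,U)<r$.
\end{itemize}
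In particular, by \textbf{(W2)} with $r$ large, no eigenfunction vanishes on a
nonempty open set.

\begin{lemma}\label{lem_dist}
Let $U\subset M$ be open and let $u_1,u_2\in C^\infty(M)$. If
$\pi_\lambda^{(1)}u_1=\pi_\lambda^{(2)}u_2$ on $U$ for every $\lambda$, then
$d(q,\supp u_1)=d(q,\supp u_2)$ for every $q\in U$.
\end{lemma}

\begin{proof}
The waves $w_j=\sum_\lambda\cos(t\sqrt\lambda)\,\pi_\lambda^{(j)}u_j$ agree on
$\R\times U$. Let $0<\varepsilon<r<d(q,\supp u_1)$, with $\varepsilon$ so small
that the ball $B(q,\varepsilon)$ lies in $U$. By \textbf{(W1)}, $w_1$ vanishes
on $\{|t|<r-\varepsilon\}\times B(q,\varepsilon)$, and therefore so does $w_2$.
By \textbf{(W2)}, $u_2=0$ on $B(q,r-\varepsilon)$. Thus
$d(q,\supp u_2)\geq d(q,\supp u_1)$, and the reverse inequality follows by
symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Call $\phi\in E_\lambda^{(1)}$ \emph{matched} if some $\phi'\in E_\lambda^{(2)}$
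equals $\phi$ on $O$, and let $L_\lambda\subset E_\lambda^{(1)}$ be the subspace
of matched elements. Put $F=\{\mu_k^{(1)}:k<N\}$. The functions $\psi_k^{(1)}$
with $\mu_k^{(1)}=\lambda$ form a basis of $E_\lambda^{(1)}$, so
\eqref{eq_data} gives
\begin{equation}\label{eq_matched}
L_\lambda=E_\lambda^{(1)}\qquad\text{for all }\lambda\notin F.
\end{equation}
Take any matched $\phi\neq0$. On $O$ we have
$(V_1-V_2)\phi=P_1\phi-P_2\phi'=0$, and the set $\{\phi\neq0\}$ is dense. Hence
$V_1=V_2$ on $O$, and we may assume that $O\neq M$.

\medskip\noindent
\textbf{Step 1. The intertwining operator.}
By Proposition~\ref{prop_obs}, the eigenfunctions of $P_2$ are observable from
$O$. So for $\phi\in L_\lambda$,
\[
\|\phi'\|_{L^2(M)}\leq C\|\phi'\|_{L^2(O)}=C\|\phi\|_{L^2(O)}
\leq C\|\phi\|_{L^2(M)},
\]
with $C$ independent of $\lambda$. In particular, $\phi'$ is unique and depends
linearly on $\phi$. Let $L\subset L^2(M)$ be the closed span of all the
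$L_\lambda$. For each of $P_1$ and $P_2$, distinct eigenspaces are orthogonal,
so $\phi\mapsto\phi'$ extends to a bounded operator $T:L\to L^2(M)$. It
satisfies
\begin{equation}\label{eq_T}
Tu=u\ \text{ on }O,\qquad \pi_\lambda^{(2)}Tu=T\pi_\lambda^{(1)}u,
\qquad u\in L,\ \lambda\in\R,
\end{equation}
since both identities hold for finite sums of matched eigenfunctions. If
$u\in L$ is smooth, then $P_1u\in L$, and the second identity shows that $Tu$ is
smooth and $P_2Tu=TP_1u$. The two identities together give
$\pi_\lambda^{(2)}Tu=\pi_\lambda^{(1)}u$ on $O$. By Lemma~\ref{lem_dist},
\begin{equation}\label{eq_supp}
d(q,\supp Tu)=d(q,\supp u),\qquad q\in O,\ u\in L\cap C^\infty(M).
\end{equation}

\medskip\noindent
\textbf{Step 2. The antipodal region.}
With $p$ as in \textbf{(H)}, put
\[
R=\max_{x\in M\setminus O}d(p,x),\qquad \cV=\{x\in M:d(p,x)>R\}.
\]
The set $\cV$ is open and contained in $O$. It is nonempty, because $R$ is
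attained at a point outside $O$, hence outside $\mathcal A(p)$. If
$f\in L\cap C_0^\infty(\cV)$, then \eqref{eq_supp} with $q=p$ shows that $Tf$ is
also supported in $\cV\subset O$. Since $Tf=f$ on $O$, we obtain
\begin{equation}\label{eq_fix}
Tf=f\ \text{ on }M,\qquad f\in L\cap C_0^\infty(\cV).
\end{equation}

\medskip\noindent
\textbf{Step 3. Every eigenfunction is matched.}
Let $\lambda\in F$ and $\phi\in E_\lambda^{(1)}$. An element of
$E_\lambda^{(1)}$ orthogonal to $\pi_\lambda^{(1)}C_0^\infty(\cV)$ vanishes on
$\cV$, and so is zero. Hence $\phi=\pi_\lambda^{(1)}f_0$ for some
$f_0\in C_0^\infty(\cV)$. As $F$ is finite, there is a polynomial $Q$ with
$Q(\lambda)=1$ and $Q=0$ on $F\setminus\{\lambda\}$. Since $Q(P_1)$ is a
differential operator, $f=Q(P_1)f_0$ satisfies
\begin{equation}\label{eq_f}
f\in C_0^\infty(\cV),\qquad \pi_\mu^{(1)}(\phi-f)=0\quad\text{for all }\mu\in F.
\end{equation}
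By \eqref{eq_matched}, $\phi-f\in L$, so we may define the smooth function
\[
\phi'=T(\phi-f)+f.
\]
It equals $\phi$ on $O$. The function $v=(P_1-\lambda)f=-(P_1-\lambda)(\phi-f)$
lies in $L\cap C_0^\infty(\cV)$, and $P_2f=P_1f$ because $V_1=V_2$ on $O$.
Therefore, by \eqref{eq_fix},
\[
(P_2-\lambda)\phi'=T(P_1-\lambda)(\phi-f)+(P_1-\lambda)f=-Tv+v=0.
\]
Thus $\phi$ is matched. We conclude that $L=L^2(M)$.

\medskip\noindent
\textbf{Step 4. The operator $T$ is the identity.}
Now \eqref{eq_fix} holds for all $f\in C_0^\infty(\cV)$. Taking adjoints in
\eqref{eq_fix} and in the second identity of \eqref{eq_T}, we get
\[
T^*u=u\ \text{ on }\cV,\qquad \pi_\lambda^{(1)}T^*u=T^*\pi_\lambda^{(2)}u,
\qquad u\in L^2(M),\ \lambda\in\R.
\]
This is \eqref{eq_T} for $T^*$, with $\cV$ in place of $O$ and the indices
exchanged. As in Step~1, $T^*$ preserves smoothness and satisfies
\eqref{eq_supp} for $q\in\cV$.

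Fix $q\in\cV$, and let $G_r=\{x:d(q,x)>r\}$ for $r>0$. By \eqref{eq_supp}, both
$T$ and $T^*$ map $C_0^\infty(G_r)$ into itself, and hence $L^2(G_r)$ into
itself. So $T$ commutes with the orthogonal projection onto $L^2(G_r)$, which is
multiplication by $\mathbf 1_{G_r}$. Since
$d(q,\cdot)=\int_0^\infty\mathbf 1_{G_r}\,dr$, the operator $T$ commutes with
multiplication by $d(q,\cdot)$.

These functions separate points. Indeed, suppose that $d(q,x)=d(q,y)$ for all
$q\in\cV$. Choose $q\in\cV\setminus\{x\}$, a minimizing geodesic $\gamma$ from
$q$ to $x$, and an interior point $q'$ of $\gamma$ that lies in $\cV$. Then
\[
d(q,q')+d(q',y)=d(q,q')+d(q',x)=d(q,x)=d(q,y).
\]
So following $\gamma$ to $q'$, and then a minimizing geodesic to $y$, gives a
shortest path. A shortest path has no corner, so it continues along $\gamma$.
It has the same length as $\gamma$, and hence $y=x$.

By the Stone--Weierstrass theorem, $T$ commutes with multiplication by every
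continuous function. Thus $Tu=mu$ for all $u\in C^\infty(M)$, where
$m=T1\in C^\infty(M)$. The relation $P_2T=TP_1$ now reads
\[
-2\langle\nabla m,\nabla u\rangle_g+\bigl(-\Delta_gm+(V_2-V_1)m\bigr)u=0,
\qquad u\in C^\infty(M).
\]
At any point, $u$ and $\nabla u$ can be prescribed independently. Hence
$\nabla m=0$ and $(V_2-V_1)m=0$. As $M$ is connected and $m=1$ on $O$, we have
$m=1$ and $V_1=V_2$ on $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm_sparse}}\label{sec_sparse}

The finiteness of $F$ was used above only to obtain \eqref{eq_f}. For sparse
$F$, we replace the polynomial $Q$ by a function supplied by the following
theorem of Kahane \cite{Kahane} and Beurling \cite{Beurling}; see also
\cite[Section~1.3]{OU}. We write $\widehat h(\xi)=\int_\R e^{-it\xi}h(t)\,dt$.

\begin{theorem}\label{thm_BK}
Let $\Omega\subset\R$ be uniformly discrete with $D^+(\Omega)=0$. For every
$\varepsilon>0$ and $c\in\ell^2(\Omega)$, there is $h\in L^2(\R)$, supported in
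$[-\varepsilon,\varepsilon]$, such that $\widehat h|_\Omega=c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_sparse}]
We follow Section~\ref{sec_main}, with $F$ as in Theorem~\ref{thm_sparse}. By
\eqref{eq_data_sparse}, property \eqref{eq_matched} holds and $\psi_{a_1}^{(1)}$
is a nonzero matched eigenfunction. Observability is now a hypothesis. It
therefore suffices to construct $f$ satisfying \eqref{eq_f}, given
$\lambda\in F$ and $\phi=\pi_\lambda^{(1)}f_0$ with $f_0\in C_0^\infty(\cV)$.

Let $0<\varepsilon<d(\supp f_0,M\setminus\cV)$. By Theorem~\ref{thm_BK}, there
is $h\in L^2(\R)$, supported in $[-\varepsilon,\varepsilon]$, such that
$\widehat h=1$ at $\pm\omega(\lambda)$ and $\widehat h=0$ at the other points of
$\Omega_F$. The function
\[
Q(\mu)=\int_{-\varepsilon}^{\varepsilon}h(t)\cos(t\,\omega(\mu))\,dt
=\tfrac12\bigl(\widehat h(\omega(\mu))+\widehat h(-\omega(\mu))\bigr)
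\]
is bounded on the spectrum of $P_1$, equals $1$ at $\lambda$, and vanishes on
$F\setminus\{\lambda\}$. Hence
\[
f=Q(P_1)f_0=\int_{-\varepsilon}^{\varepsilon}h(t)
\cos\Bigl(t\sqrt{P_1-\mu_1^{(1)}+1}\Bigr)f_0\,dt
\]
is smooth, and $\pi_\mu^{(1)}(\phi-f)=0$ for $\mu\in F$. By \textbf{(W1)}, the
support of $f$ lies within distance $\varepsilon$ of $\supp f_0$, and so in
$\cV$. This proves \eqref{eq_f}.
\end{proof}

\appendix
\section{An auxiliary result for the proof of Theorem~\ref{thm_main}}

The following fact is well known; it goes back to \cite{RT,Lebeau}. We include
the usual argument for the reader's convenience.

\begin{proposition}\label{prop_obs}
If $O$ satisfies GCC and $V\in C^\infty(M)$ is real-valued, then the
eigenfunctions of $-\Delta_g+V$ are observable from $O$.
\end{proposition}

\begin{proof}
Otherwise there are eigenfunctions $\phi_k$, with eigenvalues $\lambda_k$, such
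that $\|\phi_k\|_{L^2(M)}=1$ and $\|\phi_k\|_{L^2(O)}\to0$. Each eigenspace is
finite-dimensional, and $\|\cdot\|_{L^2(O)}$ is a norm on it by \textbf{(W2)}.
Hence $\lambda_k\to\infty$. With $h_k=\lambda_k^{-1/2}$ for large $k$, we have
$\|(-h_k^2\Delta_g-1)\phi_k\|_{L^2(M)}=o(h_k)$.

For any normalized sequence with this property, a subsequence has a
semiclassical defect measure $\nu$. This is a probability measure on $S^*M$,
invariant under the geodesic flow, whose projection to $M$ is the weak limit of
$|\phi_k|^2\,dV_g$; see \cite[Chapters~5, 14 and~15]{Zworski}. Thus the open set
$S^*O$ is $\nu$-null. By GCC and compactness, finitely many of its translates
under the flow cover $S^*M$. So $\nu=0$, a contradiction.
\end{proof}

\end{document}
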